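# The exact energy threshold for joining two points of a sphere in a constant magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albers, Benedetti and Maier determined which points of a round odd-dimensional sphere are joined by a magnetic geodesic of given energy, when the magnetic potential is the standard contact form. We treat every constant magnetic field on every round sphere. For each pair of distinct points we give an explicit threshold: the points are joined at every energy above it and at no energy below it. We also show that the Mañé critical value is the sharp bound for the Hopf–Rinow property on all these spheres, for all Killing potentials with a zero, and on all K-contact manifolds with an additional continuous symmetry.

## 1. Introduction

Let $A\ne0$ be a skew-symmetric endomorphism of $\mathbb R^{N+1}$, $N\ge2$. On the round sphere $S^N$ consider the potential $\alpha_x=\langle Ax,\cdot\rangle$. The fields $d\alpha$ are exactly the restrictions of nonzero constant two-forms. Magnetic geodesics are the curves in $S^N$ satisfying
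$$\ddot x-2A\dot x\in\mathbb R x .$$
Their energy $k=\frac12|\dot x|^2$ is constant. We say that $p,q$ are *joined at energy $k$* if such a curve has $x(0)=p$ and $x(T)=q$ for some $T>0$.

### Previous results

The Mañé critical value is $c=\frac12\|A\|^2$ [1, Theorem 2.4]. Any two distinct points are joined at every energy $k>c$, by Contreras [3, Corollary B].

For $k\le c$, the best result I know is the main theorem of Albers, Benedetti and Maier [1, Theorem 1.1]. It concerns $A=i/2$ on an odd-dimensional sphere. If $\zeta$ is the Hermitian product of $p$ and $q$, the points are joined for $8k>1-|\zeta|^2$ and are not joined for $8k<1-|\zeta|^2$. The equality case is also decided there.

Maier [9] extended that theorem to an infinite-dimensional sphere. Maier and Ruscelli [10] treated supercritical energies on half Lie groups. Deschamps, Maier and Stalljohann [4] computed the critical value of complex ellipsoids.

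For general $A$, the flow was shown to be integrable by Bolsinov, Konyaev and Matveev [2] and by Dragović, Gajić and Jovanović [5]. To my knowledge, the two-point problem for general $A$ has not been solved. The method of [1] does not apply to it, because the equation of motion no longer reduces to a linear equation with constant coefficients.

### The threshold

Let $0\le b_0<\dots<b_n$ be the distinct eigenvalues of $B=-A^2$, with eigenspaces $H_j$. Put $a_j=\sqrt{b_j}$ and $\Pi(z)=\prod_j(z-b_j)$. Thus $c=b_n/2$. Write $x_j$ for the component of $x$ in $H_j$.

The sphero-conical coordinates $\lambda_i(x)\in[b_{i-1},b_i]$, $1\le i\le n$, are the continuous functions on $S^N$ defined by
$$U_x(z):=\sum_{j}\frac{|x_j|^2}{z-b_j}=\frac{\prod_i(z-\lambda_i(x))}{\Pi(z)} .$$
The function $U_x$ is positive on $(b_{i-1},\lambda_i)$ and negative on $(\lambda_i,b_i)$. Moreover,
$$|x_j|^2=u_j(\lambda):=\frac{\prod_i(b_j-\lambda_i)}{\Pi'(b_j)},\qquad \sum_j b_ju_j(\lambda)=\sum_j b_j-\sum_i\lambda_i .\tag{1}$$

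Fix $p\neq q$. Call the pair *separated* if $\dim H_0=1$ and $p_0q_0<0$. Let $\Lambda_i$ be the closed interval with endpoints $\lambda_i(p)$ and $\lambda_i(q)$. For a separated pair, extend $\Lambda_1$ down to $b_0$. Set
$$\Lambda=\Lambda_1\times\dots\times\Lambda_n,\qquad J=\{j: p_j\ne0,\ q_j\ne0,\ \dim H_j\ge2\}.$$
For $j\in J$ we have $u_j>0$ on $\Lambda$. For $\ell\in\mathbb R^J$ define
$$\mathcal V(\lambda,\ell)=\sum_{j=0}^n b_ju_j(\lambda)+\sum_{j\in J}\frac{\ell_j^2}{u_j(\lambda)},\qquad \mathcal V_{\max}(\ell)=\max_{\lambda\in\Lambda}\mathcal V(\lambda,\ell).$$
Since $\mathcal V$ is convex in each $\lambda_i$, the maximum is attained at a vertex of $\Lambda$.

For $j\in J$, let $\hat p_j,\hat q_j$ be the normalized components. If $a_j>0$, regard $A/a_j$ as multiplication by $i$ on $H_j$. Then $\langle e^{tA}\hat p_j,\hat q_j\rangle=\operatorname{Re}(e^{ia_jt}\zeta_j)$, where $\zeta_j$ is the Hermitian product of $\hat p_j$ and $\hat q_j$. Define the real-analytic angle
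$$\beta_j(t)=\begin{cases}a_jt+\arg\zeta_j&\text{if }a_j>0\text{ and }|\zeta_j|=1,\\ \arccos\langle e^{tA}\hat p_j,\hat q_j\rangle&\text{otherwise.}\end{cases}$$
It is constant if $a_j=0$. Otherwise $\max|\beta_j'|=a_j|\zeta_j|$. Finally put
$$\boxed{\ \kappa(p,q)=\inf_{t\in\mathbb R,\ \ell\in[0,\infty)^J}\Big(\tfrac12\mathcal V_{\max}(\ell)-\sum_{j\in J}\ell_j|\beta_j'(t)|\Big).\ }$$

### New results

**Theorem 1.** For every $A\neq0$ and all distinct $p,q\in S^N$:

1. The points are not joined at any energy $k<\kappa(p,q)$.
2. The points are joined at every energy $k>\kappa(p,q)$.
3. We have $0\le\kappa(p,q)\le c$. Equality with $c$ holds if and only if
$$b_{i-1}\in\Lambda_i\ \text{ for all } i,\qquad \langle p_n,q_n\rangle=\langle Ap_n,q_n\rangle=0.\tag{2}$$
Such pairs exist, and they are not joined at energy $c$.

In particular, all pairs of distinct points are joined at energy $k$ if and only if $k>c$.

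No genericity is assumed on $A$, $p$, $q$ or $k$. The theorem leaves undecided only the single energy $k=\kappa(p,q)$ when $\kappa(p,q)<c$. Both outcomes occur there, by [1, Theorem 1.1(3b)].

**Examples.**

* For $A=i/2$ we have $n=0$ and $\mathcal V_{\max}=\frac14+\ell^2$. Hence $\kappa=(1-|\zeta|^2)/8$, the threshold of [1].
* On $S^2$, let $a=\|A\|$, and let $r\le r'$ be the distances of the two points from the axis $\ker A$. Then $\sqrt{2\kappa}=a(1-r)$ if the equator strictly separates the points, and $\sqrt{2\kappa}=a(r'-r)$ otherwise.
* Let $A=\operatorname{diag}(ia_0,\dots,ia_n)$ with distinct $a_j>0$. If $|p_j|=|q_j|$ for all $j$, then $\kappa=0$. So for the pair $(1,\pm1)/\sqrt2\in S^3$, an arbitrarily small change of the standard field lowers the threshold from $c$ to $0$.

The last assertion of Theorem 1 extends to other manifolds.

**Theorem 2.** Let $X\ne0$ be a Killing field on a closed connected Riemannian manifold. Put $\alpha=\langle X,\cdot\rangle$ and $c=\frac12\max|X|^2$. Assume one of the following:

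* (a) $X$ has a zero.
* (b) $\alpha$ is a contact form, $|X|$ is constant, and some Killing field commuting with $X$ is not a constant multiple of $X$.

Then all pairs of distinct points are joined at energy $k$ if and only if $k>c$.

Condition (a) is automatic when the Euler characteristic is nonzero. Condition (b) holds on every K-contact manifold whose Reeb flow is not periodic.

**Method and credit.** The reduction to the Neumann system is from [2]. See [6] for the degenerate Neumann system and [12] for its relation to Hill's equation. Section 4 adapts the rotation number of Johnson and Moser [8]. Lemma 4 uses the variation of the quasi-momentum, as in the theory of isoperiodic deformations [7, 11]. The main new steps are the formula for $\kappa$, a twist condition on every energy level (Lemma 5), and a shooting argument that also works on singular levels of the integrals (Section 6).

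## 2. The Neumann system

The substitution $x=e^{tA}y$ turns the magnetic equation into the Neumann system
$$\ddot y+(B+v(t))y=0,\qquad |y|=1,\qquad v=|\dot y|^2-\langle By,y\rangle .$$
Its energy $h=\frac12(|\dot y|^2+\langle By,y\rangle)$ satisfies
$$k=h+\langle Ay,\dot y\rangle.\tag{3}$$
The coordinates of $y_j$ solve Hill's equation
$$\ddot\psi+(z+v(t))\psi=0\tag{4}$$
with $z=b_j$. Hence $y_j$ stays in a plane, and $\ell_j=|y_j\wedge\dot y_j|$ is constant.

Define
$$U=\sum_j\frac{|y_j|^2}{z-b_j},\qquad V=\sum_j\frac{\langle y_j,\dot y_j\rangle}{z-b_j},\qquad W=1+\sum_j\frac{|\dot y_j|^2}{z-b_j}.$$
Differentiation gives $\dot U=2V$, $\dot V=W-(z+v)U$ and $\dot W=-2(z+v)V$. Therefore
$$\Phi:=UW-V^2=\sum_j\Big(\frac{F_j}{z-b_j}+\frac{\ell_j^2}{(z-b_j)^2}\Big)=\frac1z+\frac{2h}{z^2}+O(z^{-3})$$
is independent of $t$. In particular $\sum F_j=1$ and $2h=\sum b_jF_j+\sum\ell_j^2$.

The quadratic form
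$$\mathcal Q_z(\psi,\dot\psi)=W\psi^2-2V\psi\dot\psi+U\dot\psi^2=\psi^2+\sum_j\frac{|\dot\psi y_j-\psi\dot y_j|^2}{z-b_j}$$
has determinant $\Phi(z)$ and is constant along solutions of (4). Call a nonzero solution *null* if this constant is zero. We use three facts.

**(N1)** For a fixed time and a fixed $\xi\in\mathbb R^2\setminus\{0\}$, the function $z\mapsto\mathcal Q_z(\xi)$ is either strictly decreasing between its poles or a positive constant. Indeed, if all numerators vanish, pairing with $y$ gives $\dot\psi=0$, so $\psi\ne0$.

**(N2)** At a time when $y_j=0$, we have $F_j=|\dot y_j|^2U(b_j)$. If $y_j$ is scalar, then $z\mapsto\mathcal Q_z(y_j,\dot y_j)$ is regular at $b_j$, with value $F_j$. Both statements follow by taking the residue of $UW-V^2$.

**(N3)** Where $U\Phi\neq0$, the functions $m_\pm=(V\pm i\sqrt\Phi)/U$ solve $\dot m+m^2+z+v=0$. Differentiating in $z$, denoted by a prime, gives $\partial_t(Um_\pm')=-U\mp2i\sqrt\Phi\,m_\pm'$. Adding these two equations yields
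$$\Big(\frac{\sqrt\Phi}{U}\Big)'=\frac{U+\partial_t\big(U(V/U)'\big)}{2\sqrt\Phi}.\tag{5}$$

We also record a property of the angles. For $j\in J$ and every $T$, there is a unit vector $f_j\in H_j$ orthogonal to $\hat p_j$ such that
$$e^{-TA}\hat q_j=\cos\beta_j(T)\,\hat p_j+\sin\beta_j(T)\,f_j,\qquad \langle A\hat p_j,f_j\rangle=-\beta_j'(T).\tag{6}$$
This is clear if $a_j=0$. If $|\zeta_j|=1$, take $f_j=-i\hat p_j$. Otherwise the first equation defines $f_j$, and the second follows by differentiating $\cos\beta_j$. Property (6) survives the replacement of $(\beta_j,f_j)$ by $(-\beta_j,-f_j)$.

## 3. The lower bound and the critical energy

**Proof of Theorem 1(1).** Let $x=e^{tA}y$ join $p$ to $q$ in time $T$. Given $\lambda\in\Lambda$, the intermediate value theorem gives times $t_i$ with $\lambda_i(y(t_i))=\lambda_i$. For a separated pair we use here that $y_0$ must vanish at some time.

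Suppose first that no component of any $y(t_i)$ vanishes. Put $U_\lambda=\prod_i(z-\lambda_i)/\Pi$. The residue theorem for $\Phi/U_\lambda$ gives
$$2h=\sum_jb_ju_j(\lambda)+\sum_j\frac{\ell_j^2}{u_j(\lambda)}+\sum_i\frac{\Phi(\lambda_i)}{U_\lambda'(\lambda_i)}.$$
Here $\Phi(\lambda_i)=-V(\lambda_i,t_i)^2\le0$ and $U_\lambda'(\lambda_i)<0$. Thus $2h\ge\mathcal V(\lambda,\ell)$.

For fixed times $t_i$, the nonvanishing assumption holds on a dense set of initial data. The inequality therefore holds in general by continuity, and $2h\ge\mathcal V_{\max}(\ell)$.

If $j\notin J$, then $\ell_j=0$ and $\langle Ay_j,\dot y_j\rangle=0$. If $j\in J$, then
$$|\langle Ay_j,\dot y_j\rangle|\le\ell_j|\beta_j'(T)|.\tag{7}$$
This is immediate if $a_j=0$ or $|\zeta_j|=1$, because then $|\beta_j'|=a_j$. In the other cases $y_j(0)$ and $y_j(T)$ are linearly independent. So $y_j$ lies in the plane of $\hat p_j$ and $f_j$, and (7) follows from (6).

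Now (3) gives $k\ge\kappa(p,q)$. ∎

**Proof of Theorem 1(3).** The inequality $b_ju_j+\ell_j^2/u_j\ge2a_j\ell_j$ gives $\kappa\ge0$. By (1),
$$2\kappa\le\mathcal V_{\max}(0)\le b_n,$$
and the last inequality is an equality exactly when $b_{i-1}\in\Lambda_i$ for all $i$. In that case $J\subset\{n\}$. If $n\in J$ and $\zeta_n\ne0$, a small positive $\ell_n$ shows that $\kappa<c$. Otherwise the linear term in the definition of $\kappa$ vanishes, and $\kappa=c$. This proves criterion (2). The criterion holds whenever $q\in H_n$ and $p$ is orthogonal to $q$ and $Aq$.

Suppose that a pair satisfying (2) is joined at energy $c$. By (3) and (7), $2h=b_n$. For each $j<n$ there is a time at which $\lambda_{j+1}=b_j$. At that time $y_j=0$ and $U(b_j)\le0$, so $F_j\le0$ by (N2). Since
$$2h=b_n+\sum_{j<n}(b_j-b_n)F_j+\sum_j\ell_j^2,$$
we get $F_j=0$ for all $j<n$.

Let $j$ be the least index with $y_j\not\equiv0$. If $j<n$, then at a zero of $y_j$ we have $\dot y_j\ne0$ and $U(b_j)<0$. This contradicts $F_j=0$. So $y$ lies in $H_n$, and $|\dot y|^2=2h-b_n=0$. Hence $p\in H_n$ and $q=e^{TA}p$, contradicting (2). ∎

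## 4. Rotation numbers

Fix $J\subset I\subset\{0,\dots,n\}$ with $0,n\in I$. Put $g=|I|-1$, $d=g+|J|$ and $\Pi_I=\prod_{j\in I}(z-b_j)$. Let $\mathcal P$ be the $d$-dimensional affine space of all $\mathbf f=(F,\ell)\in\mathbb R^I\times\mathbb R^J$ with $\sum F_j=1$. Setting the remaining $F_j$ and $\ell_j$ to zero, each $\mathbf f$ determines $\Phi$ and $h$. The polynomial $R=\Pi_I^2\Phi$ is monic of degree $2g+1$.

Call $\mathbf f$ *regular* if the following hold:

* $\ell_j>0$ for $j\in J$, and $R$ has simple real roots $e_0<\dots<e_{2g}$.
* Each *band* $[e_0,e_1],[e_2,e_3],\dots,[e_{2g},\infty)$ contains exactly one $b_j$ with $j\in I$, and none with $j\notin I$.

This is an open condition. The *gaps* are $\Gamma_0=(-\infty,e_0)$ and $\Gamma_r=(e_{2r-1},e_{2r})$ for $1\le r\le g$. The roots of $R$ are the $b_j$ with $j\in I\setminus J$, together with the $d$ zeros of $\Phi$.

On the complement of the closed gaps, choose the branch of $\sqrt R$ that is positive on the last band. Put $\sqrt\Phi=\sqrt R/\Pi_I$. Inside the band containing $b_j$, this function has the sign of $z-b_j$. Its residue at $b_j$ is $\ell_j$ for $j\in J$.

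A nonzero real polynomial $P$ satisfying $\int_{\Gamma_r}P|R|^{-1/2}dz=0$ for $r=1,\dots,g$ has a zero in each bounded gap. Hence there is exactly one such monic $P$ of degree $g$. On the closed upper half-plane set
$$\Theta(z)=\int_{e_0}^z\frac{P\,dz}{2\sqrt R},\qquad \rho=\operatorname{Re}\Theta|_{\mathbb R}.$$
The function $\Theta$ is real and increasing on the bands. On $\Gamma_r$, the function $\rho$ equals a constant $\omega_r$, and $0=\omega_0<\omega_1<\cdots$. At infinity $\Theta=\sqrt z+O(z^{-1/2})$. There is no constant term, because $\Theta$ is real on the last band and imaginary on $\Gamma_0$.

Define the real-analytic *frequency map*
$$\Omega(\mathbf f)=\big(\omega_1,\dots,\omega_g,(\rho(b_j))_{j\in J}\big)\in\mathbb R^d.$$

The *Prüfer angle* of a nonzero real solution of (4) is a continuous choice of $\vartheta=\arg(\dot\psi+i\psi)$. It satisfies $\dot\vartheta=\cos^2\vartheta+(z+v)\sin^2\vartheta$.

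**Lemma 3.** Consider Neumann solutions whose integrals $\mathbf f^\nu\in\mathcal P$ converge to a regular $\mathbf f$, and let $T_\nu\to\infty$. For every real $z$ and any Prüfer angles $\vartheta^\nu$ of the corresponding equations (4),
$$\frac{\vartheta^\nu(T_\nu)-\vartheta^\nu(0)}{T_\nu}\longrightarrow\rho(z).$$

*Proof.* The time maps of the Prüfer equation are increasing and commute with translation by $\pi$. So the initial angle changes the increment by less than $\pi$. Take $\vartheta^\nu(0)=0$, and call the quotient $\rho_\nu(z)$.

The potentials $v^\nu$ are uniformly bounded. Given $t_*>0$, the time maps for $z$ and $z'$ over intervals of length at most $t_*$ differ by less than $\pi$ if $z'$ is close to $z$. This is uniform in $\nu$ and locally uniform in $z$. Iterating gives
$$|\rho_\nu(z)-\rho_\nu(z')|\le\pi/t_*+\pi/T_\nu .$$
Hence every subsequence has a further subsequence along which $\rho_\nu$ converges to a continuous function $\rho_\infty$, and the time averages of $|y_j^\nu|^2$ converge to numbers $\bar u_j\ge0$. Put $\bar U=\sum\bar u_j/(z-b_j)$. It suffices to prove $\rho_\infty=\rho$.

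*Gaps.* Take a compact interval in a gap that contains no $b_j$. For large $\nu$ the form $\mathcal Q_z$ is indefinite there, so we can choose real null solutions depending continuously on $z$. By (N1), their Cauchy data for different $z$ are never proportional. At each time their Prüfer angles therefore differ by less than $\pi$. So $\rho_\infty$ is constant on the interval, and by continuity on each closed gap. It vanishes on $\Gamma_0$, since (4) does not oscillate for very negative $z$.

*Bands.* Every $\lambda_i(y^\nu(t))$ is an eigenvalue or lies in a closed gap of $\mathbf f^\nu$, because $\Phi=-V^2$ at a zero of $U$. Consequently $U$, $1/U$ and $V$ are uniformly bounded, for large $\nu$, on compact sets that avoid the closed gaps and the eigenvalues. By (5), the functions
$$\theta_\nu(z)=\frac1{T_\nu}\int_0^{T_\nu}\frac{\sqrt{\Phi^\nu}}{U^\nu}\,dt$$
satisfy $\theta_\nu'\to\bar U/(2\sqrt\Phi)$ uniformly on such sets.

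Let $z\ne b_j$ lie inside the band containing $b_j$. Then $U(z,t)$ never vanishes. It has the sign of $z-b_j$, as one sees at a time when $y_j\ne0$. So the argument of the complex solution $\exp\int_0^tm_+$ of (4) increases at the rate $\sqrt\Phi/U$. Counting the zeros of its imaginary part gives $|\theta_\nu(z)-\rho_\nu(z)|\le\pi/T_\nu$. Therefore
$$\rho_\infty(z_2)-\rho_\infty(z_1)=\int_{z_1}^{z_2}\frac{\Pi_I\bar U}{2\sqrt R}\,dz\tag{8}$$
for all $z_1,z_2$ in the bands, where the path runs through the upper half-plane.

Apply (8) to the ends of a bounded gap $\Gamma_r$. The left side vanishes. The integrand is imaginary on the gap, so the real part of the right side comes only from half-residues. It equals
$$\pm\frac\pi2\sum_{b_j\in\Gamma_r}\bar u_j\,|\Phi(b_j)|^{-1/2}.$$
Hence $\bar u_j=0$ for all $j\notin I$. Now $\Pi_I\bar U$ is a monic polynomial of degree $g$ with vanishing gap integrals, so it equals $P$. By (8), $\rho_\infty=\rho$. ∎

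## 5. Nondegeneracy of the frequency map

For $w\in\mathbb R^J$, put $\mathbf w=(0,w)\in\mathbb R^d$ and
$$G(z)=1+\sum_{j\in J}\frac{w_j\ell_j}{z-b_j},\qquad \mathcal S=\sum_{\Phi(e)=0}\frac{G(e)^2\,\Pi_I(e)}{P(e)}.$$

**Lemma 4.** At every regular point, $d\Omega$ is invertible. The variation $\delta$ with $\delta\Omega=\Omega-\mathbf w$ satisfies $\delta(h-w\cdot\ell)=-\mathcal S$.

*Proof.* Suppose $\delta\Omega=\epsilon(\Omega-\mathbf w)$ with $\epsilon\in\{0,1\}$. Put $D=\epsilon\Theta-\delta\Theta$, where the variation is taken at fixed $z$. Then $D$ is real on bands and imaginary on gaps, so $D\sqrt R$ is real on the real axis.

Near a root $e$ of $R$ we have $\Theta=\Theta(e)+\chi\sqrt R$, with $\chi$ holomorphic and $\chi(e)=P(e)/R'(e)$. Thus $D\sqrt R$ is bounded near $e$, with limit $\frac12P(e)\,\delta e$. By reflection it extends to an entire function. Its growth shows that it is a polynomial $\epsilon z^{g+1}+O(z^g)$.

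This polynomial vanishes at $b_j$ for $j\in I\setminus J$, since these roots do not move. For $j\in J$ we have $D(b_j)=\epsilon w_j$. Hence $D\sqrt\Phi=\epsilon G$, and at each zero $e$ of $\Phi$,
$$\delta e=2\epsilon\,G(e)\Pi_I(e)/P(e).$$

For $\epsilon=0$ this gives $\delta R=0$, and so $\delta\mathbf f=0$. This proves invertibility.

For $\epsilon=1$, use $2h=\text{const}-\sum_e e$ and $\ell_j^2=\text{const}\cdot\prod_e(b_j-e)$. They give
$$\delta(h-w\cdot\ell)=-\tfrac12\sum_eG(e)\,\delta e=-\mathcal S.\qquad∎$$

Now let $g\ge1$. The level set $\mathcal X=\{h-w\cdot\ell=k\}\subset\mathcal P$ is parametrized by $\ell$ and an arbitrary polynomial $L$ of degree at most $g-2$, through
$$\Pi_I\Phi=z^g+\Big(2k+2w\cdot\ell-\sum_{j\in I}b_j\Big)z^{g-1}+L(z)+\sum_{j\in J}\frac{\ell_j^2\,\Pi_I'(b_j)}{z-b_j}.\tag{9}$$

**Lemma 5.** Let $g\ge1$, $k>0$ and $w_j\in\{0,a_j\}$. Then $\mathcal S$ does not vanish identically on any nonempty open set of regular points of $\mathcal X$.

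*Proof.* Allow complex $\ell$ and $L$ in (9). Over the connected set where $R$ has simple roots, we obtain a family of compact curves $Y^2=R(z)$ of genus $g$. Say that the family has *large monodromy* if its monodromy group on $H_1$ is Zariski dense in $\mathrm{Sp}(2g,\mathbb C)$. It suffices to check this on a subfamily. Removing the hypersurfaces $\ell_j=0$ does not change the group, since loops can be moved off them.

**Step 1: large monodromy implies the lemma.** The differentials $z^m\,dz/Y$ have no residues. For $\gamma=(\gamma_1,\dots,\gamma_g)\in H_1(\mathbb C)^g$, let $P_\gamma(z)$ be the determinant with rows $(\int_{\gamma_r}z^m\,dz/Y)_{m=0}^g$, $1\le r\le g$, and last row $(z^m)_{m=0}^g$. For the tuple $\gamma^0$ of cycles around the bounded gaps, $P_{\gamma^0}$ is a nonzero multiple of $P$. Consider
$$\sum_eG(e)^2\,\Pi_I(e)\prod_{e'\ne e}P_\gamma(e'),\tag{10}$$
where $e,e'$ range over the zeros of $\Phi$. This is polynomial in $\gamma$ and holomorphic in the parameters.

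Suppose $\mathcal S$ vanishes near a regular point of $\mathcal X$. By analytic continuation, (10) vanishes at that point for all monodromy images of $\gamma^0$. By density it vanishes on the whole orbit $\mathrm{Sp}(2g,\mathbb C)\gamma^0$.

The cohomology class of $P\,dz/Y$ annihilates $\gamma^0$, and it is nonzero because $\omega_1>0$. The symplectic group acts transitively on nonzero classes. So for every polynomial $\tilde P$ of degree $g$ near $P$, the class of $\tilde P\,dz/Y$ annihilates some $\gamma$ in the orbit near $\gamma^0$. Then $P_\gamma$ is a nonzero multiple of $\tilde P$. It follows that
$$\sum_eG(e)^2\,\Pi_I(e)/\tilde P(e)=0$$
identically in $\tilde P$. The linear forms $\tilde P\mapsto\tilde P(e)$ are pairwise nonproportional. Hence $G$ vanishes at all $d$ zeros of $\Phi$. This is impossible, because $G$ has at most $|J|<d$ zeros.

**Step 2: a criterion for $g\ge2$.** Consider a subfamily obtained by setting some of the $\ell_j$ to zero. Call $b_j$, $j\in I$, a *stationary root* if $\ell_j\equiv0$ on the subfamily. Suppose there is a stationary root, and that each stationary root is, for some parameter, a double root of $R$ while all other roots are simple. We claim that the monodromy is then large.

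By the Picard–Lefschetz formula, each such collision gives a nontrivial power of the transvection along the cycle surrounding the two colliding roots. The nonstationary roots form a fibre of a rational function, whose value is varied by the constant term of $L$. So monodromy permutes them transitively.

Recall that $H_1(\mathbb Z/2)$ is the space of even subsets of the roots of $R$, with the parity of the intersection as pairing. By conjugation we obtain vanishing cycles reducing to every pair of one stationary and one nonstationary root. These cycles span $H_1(\mathbb C)$. The graph joining two of them when their intersection number is nonzero is connected.

Identify $\mathfrak{sp}(2g,\mathbb C)$ with $\operatorname{Sym}^2H_1$. The Lie algebra of the Zariski closure contains the square of each vanishing cycle. Along a shortest path $\delta_0,\dots,\delta_m$ in the graph, $[\delta_0\delta_{m-1},\delta_m^2]$ is a nonzero multiple of $\delta_0\delta_m$. By induction the Lie algebra contains all products, which proves the claim.

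**Step 3: the cases.**

*Case $g\ge3$.* Put $\ell=0$. By (9), the $g$ nonstationary roots are arbitrary, subject only to a prescribed sum. Place one at a given $b_j$ and choose the others generically. Step 2 applies.

*Case $g=2$, $J\ne\varnothing$.* Write $I=\{j,l,m\}$ with $j\in J$, and keep only $\ell_j$ nonzero. Put $x=z-b_j$, $x_l=b_l-b_j$ and $x_m=b_m-b_j$. Choose the constant $L$ so that a nonstationary root equals $b_l$. By (9), the other two are the roots of
$$x^2+(2k-b_m+2w_j\ell_j)x-x_m\ell_j^2 .$$
For generic $\ell_j$ they differ from $x_l$ and $x_m$. The discriminant vanishes identically only if $2k=b_m$ and $w_j^2=b_j-b_m$. Since $w_j^2\in\{0,b_j\}$, this would force $k=0$. The same argument works with $l$ and $m$ exchanged, so Step 2 applies.

*Case $g=1$, $J\ne\varnothing$.* Write $I=\{j,m\}$ with $j\in J$, and keep only $\ell_j$ nonzero. With $x=z-b_m$ and $\eta=b_j-b_m$, we have $R=x(x^2+sx+r)$, where
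$$s=2k+2w_j\ell_j-b_j-\eta,\qquad r=\eta(\ell_j^2-2w_j\ell_j+b_j-2k).$$
If $s^2/r$ is nonconstant, so is the $j$-invariant. An algebraic family of elliptic curves with nonconstant $j$-invariant has monodromy of finite index in $\mathrm{SL}(2,\mathbb Z)$, which is large.

If $w_j=a_j>0$, then $r=\eta((\ell_j-a_j)^2-2k)$ has two distinct zeros, so $s^2/r$ is nonconstant. If $w_j=0$, it is nonconstant unless $2k=2b_j-b_m$. This equality cannot hold for both orderings of $I$.

So only the case $J=\{j\}$, $w_j=0$, $s=0$ remains. The zeros of $\Phi$ are then $x=\pm e$. Writing $P=x-x_0$, we compute
$$\mathcal S=\frac{2e^2(x_0-\eta)}{e^2-x_0^2}.$$
This is nonzero, because $x_0$ lies in a gap and $\eta$ lies in a band.

*Case $g=1$, $J=\varnothing$.* Here $\mathcal S$ consists of one nonzero term.

*Case $g=2$, $J=\varnothing$.* Relabel $I$ as $\{0,1,2\}$. Then $R=\Pi_I(z)((z-z_0)^2-\sigma)$, where $z_0$ is fixed and $\sigma$ parametrizes $\mathcal X$. The zeros $e<e'$ of $\Phi$ are ends of the bands containing $b_0$ and $b_1$. On the band containing $b_j$, the function $\Pi_I/P$ has the sign of $z-b_j$. So $\mathcal S\ne0$ unless
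$$\text{(i) } e<b_0<b_1<e'\qquad\text{or}\qquad\text{(ii) } b_0<e<e'<b_1 .$$

Suppose $\mathcal S=0$ on an interval. By Lemma 4, $\omega_1/\omega_2$ is constant there. Put $K_r=\int_{\Gamma_r}|R|^{-1/2}dz$. Apply Cauchy's theorem in the upper half-plane to $1/\sqrt R$ and to $\Theta/\sqrt R$, and take imaginary parts. This gives
$$K_0-K_1+K_2=0,\qquad \omega_1K_1=\omega_2K_2 .$$
So all ratios of the $K_r$ are constant.

In case (i), $K_0$ is an integral over $(-\infty,z_0-\sqrt\sigma)$ and $K_1$ is an integral over $(b_0,b_1)$. Both are analytic for all larger $\sigma$. As $\sigma\to\infty$ they have exact orders $\sigma^{-3/4}$ and $\sigma^{-1/2}$, so they are not proportional.

In case (ii), the intervals $\Gamma_0=(-\infty,b_0)$ and $\Gamma_2=(b_1,b_2)$ are fixed, and $K_0,K_2$ are analytic for all smaller $\sigma$. For $\sigma=-1/\tau$ with $\tau>0$,
$$\tau^{-1/2}K_r=\int_{\Gamma_r}|\Pi_I|^{-1/2}\big(1+\tau(z-z_0)^2\big)^{-1/2}dz .$$
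Both expressions are finite at $\tau=0$. The right derivative there is finite for $r=2$ and equals $-\infty$ for $r=0$. So they are not proportional either. ∎

## 6. Existence above the threshold

We prove Theorem 1(2). Fix $k>\kappa(p,q)\ge0$. In this section we also allow $A=0$ and $N=1$.

We use the Poincaré–Miranda theorem: a continuous map $[-1,1]^m\to\mathbb R^m$ has a zero if, for each $i$, its $i$-th component has sign $\pm$ on the face $x_i=\pm1$.

### 6.1. Removing unused eigenspaces

If $p_j=q_j=0$, both points lie in the invariant subsphere $\{x_j=0\}$. Passing to it changes neither $J$ nor the angles $\beta_l$.

The old coordinates are obtained from the new ones by inserting $b_j$ in the ordered list. For $0<j<n$, this replaces one coordinate $\lambda$ by $\min(\lambda,b_j)$ and $\max(\lambda,b_j)$. These functions are monotone. So the new box maps into the old box $\Lambda$, and $\kappa$ does not increase.

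There is one exception, caused by the extension of $\Lambda_1$. For a separated pair and $j=1$, the inclusion requires $n\ge2$ and $b_1\in\Lambda_2$. If that fails, we keep $H_1$. After all permitted removals we may assume:

**(R)** If $p_j=q_j=0$, then the pair is separated, $j=1$, $\Lambda_1=[b_0,b_1]$, and $b_1$ belongs to no other $\Lambda_i$.

In particular, no $\Lambda_i$ consists of a single eigenvalue. Put
$$Z=\{1\le j\le n-1:\ b_j\in\Lambda_j\cap\Lambda_{j+1}\},\qquad I=\{0,\dots,n\}\setminus Z .$$
For $j\in Z$, exactly one of $p_j,q_j$ vanishes by (R), and the corresponding point has $\lambda_j=\lambda_{j+1}=b_j$. Write $Z=Z_p\sqcup Z_q$ accordingly.

Write $I=\{j_0<\dots<j_g\}$. The union $\bigcup\Lambda_i$ has $g$ components $C_1,\dots,C_g$, with $C_r\subset[b_{j_{r-1}},b_{j_r}]$. Each $C_r$ meets the interior of this interval.

### 6.2. Choice of the integrals

Since $k>\kappa$, after changing the signs of some $\beta_j$ there are $t_0\in\mathbb R$ and $\ell\in(0,\infty)^J$ with
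$$2h:=2k+2\ell\cdot\beta'(t_0)>\mathcal V_{\max}(\ell).\tag{11}$$
In the *linear case* all $\beta_j'$ are constant. No sign change is then needed, and $\beta_j'\in\{0,a_j\}$. In the *nonlinear case* we perturb $(t_0,\ell)$ so that $\ell\cdot\beta''(t_0)\ne0$. In both cases put $w=\beta'(t_0)$.

If $n=0$, then $J=\{0\}$. Increase $\ell$ until (11) becomes an equality. This gives a regular point of $\mathcal P$ with $h-w\ell=k$ and $\ell>w$. At this point $\mathcal S=-(\ell-w)^2\ne0$.

Now let $n\ge1$. Let $\lambda^*$ maximize $\mathcal V(\cdot,\ell)$ on $\Lambda$, and put
$$W^*(z)=1+\sum_{j\in J}\frac{\ell_j^2/u_j(\lambda^*)}{z-b_j},\qquad E(z)=W^*(z)\prod_i(z-\lambda_i^*).$$
By (1), replacing the single coordinate $\lambda_i^*$ by $z\in\Lambda_i$ lowers $\mathcal V$ by exactly $(z-\lambda_i^*)W^*(z)$. This quantity is nonnegative, so
$$(-1)^{n-i}E\ge0\quad\text{on }\Lambda_i .$$
In particular $E(b_j)=0$ for $j\in Z$.

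Choose a monic polynomial $K$ of degree $n-1$ as follows. Its $j$-th root is $b_j$ if $j\in Z$, and lies strictly between $\Lambda_j$ and $\Lambda_{j+1}$ otherwise. Set
$$\Phi=\frac{E+(2h-\mathcal V_{\max}(\ell))K}{\Pi}.$$
Its poles and its expansion at infinity show that it comes from a point of $\mathcal P$ with the given $\ell$ and $h$. This point lies in $\mathcal X$.

After division by $\prod_{j\in Z}(z-b_j)$, both $E$ and $K$ have sign $(-1)^{g-r}$ on $C_r$, weakly for $E$ and strictly for $K$. Therefore
$$(-1)^{g-r}\,\Pi_I\Phi>0\quad\text{on }C_r,\qquad 1\le r\le g.\tag{12}$$
This is an open condition on $\mathcal P$. It implies that $\Phi<0$ on $C_r\cap(b_{j_{r-1}},b_{j_r})$. For $j\in I$ it also gives
$$F_j>0\ \text{ if }b_j\in\Lambda_j,\qquad F_j<0\ \text{ if }b_j\in\Lambda_{j+1}.\tag{13}$$

Thus $F_j\ne0$ for all $j\in I\setminus J$, except possibly for $j=0$ when $\dim H_0=1$ and $p_0q_0>0$. In that situation (9) shows that $F_0$ is a nonconstant polynomial on $\mathcal X$, unless $g=1$ and $J=\varnothing$. We postpone the *exceptional case*
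$$g=1,\qquad J=\varnothing,\qquad F_0=0$$
to §6.6. In all other cases, perturb within $\mathcal X$ so that $F_j\ne0$ for every $j\in I\setminus J$.

Then $R$ takes positive values arbitrarily near each $b_{j_r}$. It takes negative values between consecutive ones and near $-\infty$. This accounts for all $2g+1$ roots, so the point is regular. In the linear case, Lemma 5 lets us perturb once more to obtain $\mathcal S\ne0$. Call the resulting point $\mathbf f_0$.

### 6.3. Initial data

We work in the model Neumann system in which $y_j\in\mathbb C$ for $j\in J$ and $y_j\in\mathbb R$ otherwise. For $\mathbf f$ in a small closed ball around $\mathbf f_0$ and $s\in[-1,1]^{Z_p}$, we construct a solution with integrals $\mathbf f$ and $y_j(0)=|p_j|$.

Put $U=U_p$. Its zeros $\mu$ are those $\lambda_i(p)$ that are not eigenvalues, together with the $b_j$ for $j\in Z_p$. At each of them $U'(\mu)<0$ and $\Phi(\mu)<0$. Put $s_\mu=1$ for zeros of the first kind and $s_\mu=s_j$ for $\mu=b_j$. Define
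$$V=U\sum_\mu\frac{s_\mu\sqrt{-\Phi(\mu)}}{U'(\mu)(z-\mu)},\qquad W=\frac{\Phi+V^2}{U}.$$
Then $V(\mu)=s_\mu\sqrt{-\Phi(\mu)}$, and $V=\sum_{p_j\ne0}v_j/(z-b_j)$ with $\sum v_j=0$.

We have $W(\infty)=1$, and $W$ has at most simple poles, located at the $b_j$. Its residues are
$$\frac{\ell_j^2+v_j^2}{|p_j|^2}\ \ (p_j\ne0),\qquad \frac{(1-s_j^2)\Phi(b_j)}{U'(b_j)}\ \ (j\in Z_p),\qquad \frac{F_j}{U(b_j)}\ \ (\text{otherwise}).$$
The first two are nonnegative. The third is positive by (13) and the sign pattern of $U_p$.

Set $\dot y_j(0)=(v_j+i\ell_j)/|p_j|$ if $p_j\ne0$. Otherwise let $\dot y_j(0)$ be the nonnegative square root of the residue. These data are tangent to the sphere and produce the functions $U,V,W$ above. So the solution has integrals $\mathbf f$, and it depends continuously on $(\mathbf f,s)$. If $s_j=\pm1$, then $y_j\equiv0$.

### 6.4. Equations for the endpoint

Put $z_i=\lambda_i(q)$. Choose a nonzero real solution $\psi_i$ of (4) at $z=z_i$ as follows.

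* If $z_i$ is not an eigenvalue, then $\Phi(z_i)<0$. Take a null solution depending continuously on $(\mathbf f,s)$. This is possible because the parameter set is contractible.
* If $z_i=b_j$, take $\psi_i=y_j$. This function is scalar. It is not identically zero, since either $p_j\ne0$, or $F_j\ne0$ by (R) and (13).

By (N2) and (13), the function $z\mapsto\mathcal Q_z(\psi_i,\dot\psi_i)$ is regular at $z_i$. Its value there is
$$\le0\ \text{ if }z_i<b_i,\qquad \ge0\ \text{ if }z_i>b_{i-1}.\tag{14}$$

**Claim A.** If $\psi_i(T)=0$ for all $i$, then $|y_j(T)|=|q_j|$ for all $j$.

Each $z_i$ is a root of the monic polynomial $\Pi(z)U(z,T)$. This follows from nullity if $z_i$ is not an eigenvalue, and from $y_j(T)=0$ if $z_i=b_j$. A repetition $z_j=z_{j+1}=b_j$ occurs only for $j\in Z_q$. Then $F_j=0$, so $U(b_j,T)=0$ by (N2), and the root is double. Hence $U(\cdot,T)=U_q$, which proves the claim.

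Let $j\in Z_p$. Then $z_j<b_j<z_{j+1}$. Neither $\psi_j(0)$ nor $\psi_{j+1}(0)$ vanishes. For a null solution, this is because $b_j$ is the only zero of $U_p$ in $(b_{j-1},b_{j+1})$. For $y_{j\pm1}$, it follows from (R). Change signs so that both initial values are positive, and put
$$\Delta_j(t)=\dot\psi_j\psi_{j+1}-\psi_j\dot\psi_{j+1}.$$

**Claim B.** If $s_j=\pm1$, then $\Delta_j(t)$ has the sign of $s_j$ for all $t$.

Since $y_j\equiv0$, the form $\mathcal Q_z$ has no pole at $b_j$. By (N1) and (14), at all times
$$\mathcal Q_{b_j}(\psi_j,\dot\psi_j)<0<\mathcal Q_{b_j}(\psi_{j+1},\dot\psi_{j+1}).$$
So $\Delta_j$ never vanishes. At $t=0$ we have $U(b_j)=0$, and hence $\mathcal Q_{b_j}(1,m)=W(b_j)-2V(b_j)m$. The two inequalities then give $V(b_j)\Delta_j(0)>0$. Since $V(b_j)$ has the sign of $s_j$, the claim follows.

For each component $C_r$, take the least $i$ with $\Lambda_i\subset C_r$. Let $\vartheta_r$ be the Prüfer angle of $\psi_i$, chosen continuously in the parameters. For $j\in Z_q$ we have $\psi_j=\pm\psi_{j+1}$. So the hypothesis of Claim A follows from
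$$\vartheta_r(T)\in\pi\mathbb Z\quad(1\le r\le g),\qquad \Delta_j(T)=0\quad(j\in Z_p).\tag{15}$$

If $\dim H_0=1$ and $p_0q_0\ne0$, we also need $y_0(T)$ to have the sign of $p_0q_0$. There are two possibilities.

* If $F_0\ge0$, then $y_0$ has no zero by (N2), and the pair is not separated by (13). The sign is therefore correct.
* If $F_0<0$, then (N1), (N2) and (14) show that $(y_0,\dot y_0)$ and $(\psi_1,\dot\psi_1)$ are never proportional. Their Wronskian has a fixed sign for all times and parameters. So the correct sign of $y_0(T)$ is obtained by prescribing the parity of $\vartheta_1(T)/\pi$.

Finally, for $j\in J$ let $\phi_j=\arg y_j$, with $\phi_j(0)=0$. We require
$$\phi_j(T)\equiv\beta_j(T)\pmod{2\pi}.\tag{16}$$

Suppose that (15), (16) and the sign condition hold. Embed the model isometrically in $\bigoplus H_j$. For $j\in J$, send $1$ and $i$ to the vectors $\hat p_j$ and $f_j$ of (6). For $j\notin J$, either one of $p_j,q_j$ vanishes or $\dim H_j=1$. In both cases the line can be embedded so that $y_j(0)\mapsto p_j$ and $y_j(T)\mapsto e^{-TA}q_j$.

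Then $x=e^{tA}y$ is a magnetic geodesic from $p$ to $q$. By (3) and (6), its energy is $k$ provided that
$$h-\ell\cdot\beta'(T)=k.\tag{17}$$

### 6.5. Solving the equations

Define
$$\Psi(\mathbf f,s,T)=\big((\vartheta_r(T))_{r=1}^g,\ (\phi_j(T)-\beta_j(T))_{j\in J}\big).$$
There is a translate $\mathcal L$ of $2\pi\mathbb Z^d$ such that $\Psi\in\mathcal L$ implies the angle conditions in (15) and (16), including the parity condition.

We have $\beta_j(T)=\bar w_jT+O(1)$ for constants $\bar w_j$, and $\bar w=w$ in the linear case. Put $\bar{\mathbf w}=(0,\bar w)$. The increasing angle $\phi_j$ differs by less than $\pi$ from a Prüfer angle of $\operatorname{Im}y_j$. Also $C_r\subset\overline{\Gamma_r}$. Lemma 3 therefore gives
$$\Psi(\mathbf f,s,T)/T\longrightarrow\Omega(\mathbf f)-\bar{\mathbf w}\qquad(T\to\infty),$$
uniformly on our compact parameter set.

By recurrence, choose $\tau_\nu\to\infty$ with $e^{\tau_\nu A}\to\mathrm{Id}$. Then $\beta'(\tau_\nu+\cdot)\to\beta'$ uniformly. Choose $\mathbf m_\nu\in\mathcal L$ with $\mathbf m_\nu/\tau_\nu\to\Omega(\mathbf f_0)-\bar{\mathbf w}$. For small $t$, put
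$$T=\tau_\nu+t_0+t\ \ \text{(nonlinear case)},\qquad T=\tau_\nu(1+t)\ \ \text{(linear case)},$$
and define
$$\mathcal G_\nu(\mathbf f,t,s)=\Big(\frac{\Psi(\mathbf f,s,T)-\mathbf m_\nu}{\tau_\nu},\ h-\ell\cdot\beta'(T)-k\Big).$$
These maps converge uniformly to a map $\mathcal G(\mathbf f,t)$ that does not depend on $s$. In the nonlinear case,
$$\mathcal G=\big(\Omega(\mathbf f)-\Omega(\mathbf f_0),\ h-\ell\cdot\beta'(t_0+t)-k\big).$$
In the linear case,
$$\mathcal G=\big((1+t)(\Omega(\mathbf f)-\mathbf w)-(\Omega(\mathbf f_0)-\mathbf w),\ h-w\cdot\ell-k\big).$$

In both cases $\mathcal G(\mathbf f_0,0)=0$, and the differential there is invertible by Lemma 4. This uses $\ell\cdot\beta''(t_0)\ne0$ in the first case and $\mathcal S\ne0$ in the second.

Use $\mathcal G$ as local coordinates, and take a small cube centred at $0$. For large $\nu$, the components of $\mathcal G_\nu$ have the required signs on its faces, for all $s$. By Claim B, the functions $\Delta_j(T)$ have the required signs on the faces $s_j=\pm1$.

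The Poincaré–Miranda theorem, applied on the product of this cube with $[-1,1]^{Z_p}$, gives a common zero of $\mathcal G_\nu$ and all $\Delta_j(T)$. This solves (15)–(17) and the sign condition.

### 6.6. The exceptional case

Here $\Phi=1/(z-b_n)$, $h=k$ and $p_0q_0>0$. Sections 6.3 and 6.4 used (12) but not regularity, so they apply with this $\Phi$ fixed.

Since $J=\varnothing$, it suffices to find a model solution joining $(|p_j|)_j$ to a point with moduli $(|q_j|)_j$, with $y_0>0$. By time reversal and coordinate reflections, this problem is symmetric in $p$ and $q$. By (R), exactly one of $p_1,q_1$ vanishes. So we may assume $p_1=0$. Then $\lambda_1(p)=b_1$ and $b_0<z_1<b_1$.

We claim that for every $s$, the function $U(z_1,t)$ has a zero with $t>0$. Otherwise $\lambda_1(y(t))>z_1$ for all $t\ge0$. Then $y_0^2$ is bounded below by a positive constant, by (1). Moreover $U$, $1/U$ and $V$ are uniformly bounded near a small circle around $b_0$. Inside this circle $\sqrt\Phi$ is holomorphic and nonzero. Integrating (5) over the circle shows that $y_0^2$ is the time derivative of a bounded function. This is a contradiction.

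Let $T(s)$ be the first positive zero. At that time $\dot U=2V\ne0$, because $V^2=-\Phi(z_1)>0$. Hence $T(s)$ is continuous. For $\psi_1$, take up to sign the solution with Cauchy data $(0,1)$ at time $T(s)$. It is null and depends continuously on $s$.

By Claim B and the Poincaré–Miranda theorem, some $s$ satisfies $\Delta_j(T(s))=0$ for all $j\in Z_p$. Since $g=1$, this gives (15). The sign condition holds because $F_0=0$. The proof of Theorem 1 is complete. ∎

## 7. Proof of Theorem 2

For $k>c$, the function $\sqrt{2k}\,|v|-\alpha(v)$ is a Finsler metric whose geodesics are reparametrized magnetic geodesics of energy $k$. So any two distinct points are joined; see [1, 3].

For the converse, we find two points $p,q$ with the following properties:

* $|X|$ is maximal at $q$, and $p$ is not on the $X$-orbit of $q$.
* $X=Y_1+Y_2$, where $Y_1,Y_2$ are Killing fields commuting with $X$, and $Y_1(p)=0=Y_2(q)$.

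In case (a), let $p$ be a zero of $X$ and $q$ a maximum point of $|X|$. Take $Y_1=X$ and $Y_2=0$.

In case (b), let $Y$ be the additional Killing field and put $f=\alpha(Y)/|X|^2$. Since $Y$ preserves $\alpha$, we have $|X|^2df=-\iota_Yd\alpha$. The kernel of $d\alpha$ is $\mathbb RX$. Hence $f$ is constant along $X$-orbits, and $Y=fX$ at every critical point of $f$. In particular $f$ is not constant. Let $p$ be a maximum point and $q$ a minimum point of $f$, and take
$$Y_1=\frac{f(p)X-Y}{f(p)-f(q)},\qquad Y_2=\frac{Y-f(q)X}{f(p)-f(q)}.$$

Let $\gamma$ be a magnetic geodesic of energy $k$ from $p$ to $q$. By Noether's theorem, the quantities $\langle\dot\gamma-X,Y_1\rangle$ and $\langle\dot\gamma-X,Y_2\rangle$ are constant. Each vanishes at one endpoint. Therefore $\langle\dot\gamma-X,X\rangle\equiv0$, and at $q$,
$$2k=|\dot\gamma-X|^2+|X|^2\ge2c .$$

If equality holds, then $\dot\gamma=X$ at $q$. The $X$-orbit through a maximum point of $|X|$ is a magnetic geodesic [1, Proposition 2.3]. By uniqueness, $\gamma$ is that orbit, which does not contain $p$. Hence $k>c$. ∎
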